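\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[Global solvability for integrable $1$-forms]{Global solvability of the differential complex associated to integrable, nonsingular $1$-forms on compact manifolds}
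\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli characterized global solvability, in the first and last degrees, for closed nonsingular real $1$-forms on compact manifolds. We remove the assumption that the form is closed. An arbitrary integrable form is globally solvable in degree one exactly when a positive multiple of it is closed and not Liouville, or its foliation has holonomy and no compact leaf has holonomy infinitely tangent to the identity. In the second case we find the exact loss of derivatives. We prove that solvability in top degree always implies solvability in degree one and that the converse is false. We also characterize solvability in top degree when only compact leaves have holonomy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact, connected, oriented smooth manifold without boundary, of dimension $n+1\geq 2$. Let $\zeta$ be a smooth real $1$-form on $\Omega$ which vanishes nowhere and is \emph{integrable}, that is, $\zeta\wedge\dd\zeta=0$. Its complexified kernel $\VV$ is involutive, and is tangent to a foliation $\FF$ by hypersurfaces. Every transversely orientable smooth foliation of codimension one arises in this way.

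Write $\Lambda^q_\VV(\Omega)$ for the Fr\'echet space of smooth complex $q$-forms modulo those that vanish on $\VV$. Differentiation along the leaves gives a complex
\begin{equation*}
 \dd'_q:\Lambda^q_\VV(\Omega)\longrightarrow\Lambda^{q+1}_\VV(\Omega),\qquad 0\leq q\leq n-1,
\end{equation*}
with cohomology $H^q_\VV(\Omega)$. As in \cite{ADLN}, $\zeta$ is called \emph{globally solvable in degree} $q+1$ if $\dd'_q$ has closed range.

For \emph{closed} forms this property has been studied first on products with a torus factor \cite{BCP,DM}, and recently on general compact manifolds by Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli \cite{ADLN}. Their answer involves the following arithmetic notion.

\begin{Def}
A subgroup of $\R$ with generators $b_0,\dots,b_r$ is \emph{Liouville} if it is not cyclic and
\begin{equation*}
 \liminf_{\xi\to+\infty}\ \xi^N\max_j\dist(\xi b_j,\Z)=0\qquad\text{for every }N.
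\end{equation*}
We say that $\zeta$ is \emph{Diophantine} on a connected open set $U$ if some positive smooth multiple of $\zeta|_U$ is closed, with a finitely generated group of periods that is not Liouville.
\end{Def}

The Liouville property does not depend on the generators and is invariant under rescaling. For a basis $1,a_1,\dots,a_r$ it says that $(a_1,\dots,a_r)$ is a Liouville vector, so it matches the notion of Liouville form \cite[Lemma~2.1]{Mez}. The main theorem of \cite{ADLN}, Theorem~1.4 there, thus reads: \emph{for closed $\zeta$, global solvability in degree $1$, global solvability in degree $n$, and being Diophantine on $\Omega$ are equivalent.}

Closedness is a strong restriction: it forces $\Omega$ to fiber over the circle and all leaves to have trivial holonomy. Our purpose is to dispense with it. Recall that following the nearby leaves along the loops of a leaf $L$ produces a group of germs of increasing diffeomorphisms of $(\R,0)$, the \emph{holonomy group} of $L$.

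\begin{Def}
The \emph{order} of a leaf is the least order of vanishing of $h(x)-x$ at $0$, as $h$ runs over its holonomy group. A leaf is \emph{flat} if its order is infinite; this includes leaves with trivial holonomy. The foliation \emph{has holonomy} if some holonomy group is nontrivial. It is \emph{almost without holonomy} if all noncompact leaves have trivial holonomy.
\end{Def}

Our main result settles degree one for all integrable forms. We write $\|\cdot\|_k$ for the $C^k$ norm.

\begin{Thm}\label{thm:one}
The following are equivalent:
\begin{enumerate}
\item $\zeta$ is globally solvable in degree $1$.
\item Either $\zeta$ is Diophantine on $\Omega$, or $\FF$ has holonomy and no compact leaf is flat.
\end{enumerate}
In the second alternative there are finitely many compact leaves. If $p$ is the largest of their orders, with $p=1$ if there are none, then
\begin{equation}\label{eq:sharp}
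 \|\dd u\|_k\leq C_k\|\dd'_0u\|_{k+p},\qquad u\in\cinfty(\Omega),\quad k\geq0,
\end{equation}
and for no $k$ can $k+p$ be replaced by $k+p-1$.
\end{Thm}

So arithmetic plays no role in degree one as soon as a single leaf has holonomy. If no leaf has holonomy, the existence of a closed defining form is a consequence of solvability. For real-analytic $\zeta$, Lemma~\ref{lem:compact} simplifies the criterion: either $\FF$ has holonomy or $\zeta$ is Diophantine on $\Omega$.

The proof is completed in Section~\ref{sec:one}. When there is holonomy, we solve a difference equation near a leaf of finite order and propagate the estimate, using Sacksteder's theorem \cite{Sack}. The harder case is that without holonomy. It leads to $r$ commuting circle diffeomorphisms, which need not be smoothly conjugate to rotations. For $r=1$, Avila and Kocsard \cite[Corollary~B]{AK} proved that the coboundaries form a closed space exactly when the rotation number is Diophantine. For $r\geq2$, Petkovi\'c \cite[Section~7]{Pet} treats rotations, deduces the sufficiency of the arithmetic condition from the linearization theorem of Fayad and Khanin \cite{FK}, and formulates the general equivalence. The necessity, proved in Theorem~\ref{thm:circle}, appears to be new. The idea is to use the a priori estimate twice. Applied to the logarithm of the displacement of a close return, it shows that the return is almost the identity on a fairly long interval. This yields almost invariant functions, which contradict the estimate.

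Our second result concerns the last level of the complex.

\begin{Thm}\label{thm:top}
If $\zeta$ is globally solvable in degree $n$, then it is globally solvable in degree $1$. If $\FF$ is almost without holonomy, the following are equivalent:
\begin{enumerate}
\item $\zeta$ is globally solvable in degree $n$.
\item Either $\zeta$ is Diophantine on $\Omega$, or no compact leaf is flat and $\zeta$ is Diophantine on each component of the complement of the compact leaves.
\end{enumerate}
\end{Thm}

This is proved in Section~\ref{sec:top}, by means of Haefliger's description of the top cohomology \cite{Hae}. For instance, the Reeb foliation of $S^3$ has a flat compact leaf, so it is solvable in neither degree. The two theorems also show that the equivalence between degrees $1$ and $n$ found in \cite{ADLN} does not extend to integrable forms.

\begin{Exa}
Let $n\geq2$ and $\alpha\in\R$. On $\R^{n+1}/\Z^{n+1}$, with coordinates $(x,t_1,\dots,t_n)$, take
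\begin{equation*}
 \zeta=\dd x-\sin(2\pi x)(\dd t_1+\alpha\,\dd t_2).
\end{equation*}
The compact leaves are $x=0$ and $x=1/2$, and both have order $1$. On each complementary component $\zeta/|\sin 2\pi x|$ is closed, with group of periods $\Z+\alpha\Z$. Hence $\zeta$ is globally solvable in degree $1$ for every $\alpha$. By Theorem~\ref{thm:top} and Lemma~\ref{lem:dioph}, it is globally solvable in degree $n$ if and only if $\alpha$ is not a Liouville number.
\end{Exa}

When noncompact leaves have holonomy, we obtain only a necessary condition in degree $n$. Intermediate degrees are not considered.

\section{The geometry of integrable forms}

Our general reference on foliations is \cite{CC}. Fix a vector field $X$ with $\zeta(X)=1$. We represent elements of $\Lambda^q_\VV(\Omega)$ by forms whose contraction with $X$ vanishes, so that $\dd'u=\dd u-(Xu)\zeta$ for functions. The $C^k$ norm over a set $J$ is denoted by $\|\cdot\|_{k,J}$. We will use the Landau--Kolmogorov inequality: for an interval $J$ of length $|J|\leq1$ and $l<M$,
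\begin{equation}\label{eq:LK}
 \|g\|_{l,J}\leq C_M\left(|J|^{-l}\|g\|_{0,J}+\|g\|_{0,J}^{1-l/M}\|g\|_{M,J}^{l/M}\right).
\end{equation}

\subsection{Minimal sets and compact leaves}

The first two lemmas are known to specialists. The averaging argument in the first one is in the spirit of \cite{DKN}.

\begin{Lem}\label{lem:minimal}
If $\FF$ has holonomy, then the closure of each leaf contains a compact leaf or a leaf of order $1$.
\end{Lem}

\begin{proof}
The closure contains a minimal set, which is a compact leaf, an exceptional minimal set, or all of $\Omega$. By Sacksteder's theorem \cite{Sack}, an exceptional minimal set contains a leaf having a holonomy germ with $h'(0)\neq1$. It remains to consider the case where all leaves are dense.

Take a nontrivial holonomy germ. After moving the origin to another fixed point, reversing the transversal and inverting the map if necessary, we get a holonomy map $h$ defined near $I=[0,a]$, with $h(0)=0$ and $h(x)<x$ on $(0,a]$. By density, some holonomy map $g$ sends $0$ into $(0,a)$. For large $N$, the maps $w_0=h^N$ and $w_1=g\circ h^N$ send $I$ onto disjoint subintervals of $I$.

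For a sequence $i\in\{0,1\}^\N$ put $W_k=w_{i_k}\circ\dots\circ w_{i_1}$. The $2^k$ possible intervals $W_k(I)$ are disjoint, so their mean length is at most $2^{-k}a$. Hence $\sum_k|W_k(I)|<\infty$ for almost every sequence. For such a sequence the chain rule bounds the oscillation of $\log W_k'$ on $I$ uniformly in $k$. Therefore $\sup_IW_k'\leq C|W_k(I)|\to0$. For large $k$, a fixed point of $W_k:I\to I$ lies on a leaf of order $1$.
\end{proof}

\begin{Lem}\label{lem:compact}
If no compact leaf is flat, then there are finitely many compact leaves. If $\FF$ has holonomy and has a flat compact leaf, then it has a flat compact leaf with nontrivial holonomy.
\end{Lem}

\begin{proof}
Suppose that nonzero points $x_k\to0$ of a transversal lie on compact leaves. The union of the compact leaves is closed, by a theorem of Haefliger \cite[Chapter~6]{CC}, so the leaf through $0$ is compact. Each of its holonomy germs $h$ fixes $x_k$ for large $k$. Otherwise, iterating $h$ or $h^{-1}$ would give infinitely many points of a compact leaf between $0$ and $x_k$. Thus the leaf through $0$ is flat. This proves the first assertion.

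The union $O$ of the compact leaves with trivial holonomy is open, by Reeb stability, and $O\neq\Omega$ if $\FF$ has holonomy. If $O$ is empty, the second assertion is clear. If not, a leaf in the boundary of $O$ is compact and flat by the above, and it is not contained in $O$.
\end{proof}

Next we construct an approximate first integral near a compact leaf.

\begin{Lem}\label{lem:y}
Let $L$ be a compact leaf, let $z_0\in L$, and let $y_0$ be the transverse coordinate of a flow box around $z_0$, with $y_0(z_0)=0$. There is a smooth function $y$ near $L$ such that $L=\{y=0\}$, $\dd y\neq0$, and $y=y_0$ near $z_0$. Moreover, it can be chosen so that, for a finite set $H$ of generators of the holonomy group of $L$,
\begin{equation}\label{eq:y}
 \|\dd'y\|_{l,\{|y|\leq t\}}\leq C_l\max_{h\in H}\|h-\id\|_{l,[-t,t]}
\end{equation}
for all $l$ and all small $t>0$.
\end{Lem}

\begin{proof}
Cover $L$ by finitely many thin flow boxes $V_i$, each meeting $L$ in one plaque, with $z_0\in V_0$ and $z_0\notin\overline{V_i}$ for $i\neq0$. Continuing $y_0$ along a path in $L$ gives a transverse coordinate $y_i$ on $V_i$. After shrinking the boxes, on the overlaps we have locally $y_i=h(y_j)$, where $h$ belongs to a finite set $H$ generating the holonomy group.

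Let $y=\sum\rho_iy_i$, where $(\rho_i)$ is a subordinate partition of unity near $L$. The $y_i$ have the same sign at each point, and along $L$ the $\dd y_i$ are positive multiples of one another. This gives the first assertions. At a given point choose $j$ with $|y_j|$ minimal, so that $|y_j|\leq|y|$ there. Near this point $\dd'y=\sum_i(y_i-y_j)\,\dd'\rho_i$, and \eqref{eq:y} follows.
\end{proof}

\subsection{Regions without holonomy}\label{sec:elementary}

Call an open set $U$ \emph{elementary} if it is either $\Omega$ or a component of the complement of finitely many non-flat compact leaves, and all leaves in $U$ have trivial holonomy. We use the following classical structure theorem, due to Novikov, Sacksteder and Imanishi; see \cite{Nov,Sack,Ima} and \cite[Chapter~9]{CC}.

\begin{Thm}
The universal covering of an elementary set $U$ is diffeomorphic to a product $\widetilde L\times\R$, in such a way that the lifted leaves are the fibers of the projection $D$ onto $\R$. Each deck transformation $\sigma$ satisfies $D\circ\sigma=\gamma_\sigma\circ D$. The $\gamma_\sigma$ form an abelian group $\Gamma_U$ of increasing smooth diffeomorphisms, which acts freely on $\R$.
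\end{Thm}

Loops in a boundary leaf of $U$ can be pushed into $U$, and $D$ conjugates their holonomy on that side to restrictions of elements of $\Gamma_U$. In particular $\Gamma_U$ is nontrivial if $U\neq\Omega$. It is also nontrivial if $U=\Omega$, since otherwise $D$ would descend to a function on $\Omega$ without critical points. It is finitely generated, because $U$ is the interior of a compact manifold.

Choose a basis $f_0,\dots,f_r$ of $\Gamma_U$ and a smooth coordinate on $\R$ in which $f_0(x)=x+1$. Then $f_1,\dots,f_r$ are lifts of commuting diffeomorphisms of $S^1=\R/\Z$. The translation number is a homomorphism $\Gamma_U\to\R$. It is injective, because a lift with translation number zero has a fixed point. Thus the translation numbers $1,a_1,\dots,a_r$ of the basis are linearly independent over $\mathbb Q$. Let $\per_U$ be the group they generate.

The next theorem is due to Yoccoz \cite{Yoc} for $r=1$ and to Fayad and Khanin \cite[Theorem~1]{FK} for $r\geq2$.

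\begin{Thm}\label{thm:FK}
Commuting orientation-preserving smooth circle diffeomorphisms with rotation numbers $a_1,\dots,a_r$ are simultaneously smoothly conjugate to rotations, provided that there are $c,N>0$ with
\begin{equation}\label{eq:SDC}
 \max_j\dist(qa_j,\Z)\geq cq^{-N}\qquad\text{for all integers }q\geq1.
\end{equation}
\end{Thm}

In our situation, for $r\geq1$, condition \eqref{eq:SDC} says that $\per_U$ is not Liouville.

\begin{Lem}\label{lem:dioph}
Let $U$ be elementary. The group of periods of any closed positive multiple of $\zeta|_U$ is proportional to $\per_U$. Moreover, $\zeta$ is Diophantine on $U$ if and only if $\per_U$ is not Liouville.
\end{Lem}

\begin{proof}
A closed positive multiple lifts to $\dd(\Theta\circ D)$, where $\Theta'\neq0$ and $\Theta\circ\gamma=\Theta+c(\gamma)$ for $\gamma\in\Gamma_U$. The numbers $c(\gamma)$ are its periods, and $c(\gamma)/c(f_0)$ is the translation number of $\gamma$.

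Conversely, suppose that $\per_U$ is not Liouville. Then a smooth diffeomorphism $\Theta$ conjugates $\Gamma_U$ to the translations by $\per_U$. This is trivial for $r=0$, and is Theorem~\ref{thm:FK} for $r\geq1$. One of the forms $\pm\dd(\Theta\circ D)$ descends to the required multiple of $\zeta|_U$.
\end{proof}

\section{Difference equations in one variable}

For a diffeomorphism $h$ we write $\delta_hv=v\circ h-v$.

\subsection{Germs of finite order}

Solving $\delta_hv=f$ by summation along orbits is classical; see \cite{BT}. We need the precise count of derivatives.

\begin{Lem}\label{lem:germ}
Let $h$ be an increasing smooth diffeomorphism near $0$ such that $h(x)-x$ vanishes at $0$ to finite order $p\geq1$.
\begin{enumerate}
\item If $J=[-a,a]$ is small, then $\|v'\|_{k,J}\leq C_k\|\delta_hv\|_{k+p,J}$ for all $k\geq0$ and all $v$ smooth near $J\cup h(J)$.
\item On germs of smooth functions at $0$, the operator $\delta_h$ has finite-dimensional kernel and cokernel.
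\end{enumerate}
\end{Lem}

\begin{proof}
For $j\geq1$, the function $\delta_h(x^j)$ vanishes to order exactly $j+p-1$. Hence the Taylor coefficients of $v$ of degrees $1,\dots,k$ are linear functions of those of $f=\delta_hv$ of degree less than $k+p$. Subtracting a polynomial and normalizing, we may assume in (1) that
\begin{equation*}
 v=O(x^{k+1}),\qquad f=O(x^{k+p}),\qquad\|f\|_{k+p,J}\leq1.
\end{equation*}
On each half of $J$ we then have
\begin{equation}\label{eq:series}
 v=-\sum_{j\geq0}f\circ h^j\qquad\text{or}\qquad v=\sum_{j\geq1}f\circ h^{-j},
\end{equation}
according as $h$ or $h^{-1}$ moves that half towards $0$.

By the theorems of Sternberg \cite{Ste} for $p=1$ and Takens \cite{Tak} for $p\geq2$, the germ $h$ is the time-one map of a smooth vector field $Y$, which vanishes to order exactly $p$. By induction on $i\geq1$,
\begin{equation}\label{eq:triangular}
 x^{-i(p-1)}Y^i=\sum_{j=1}^ic_{ij}(x)\,x^j\partial_x^j,
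\end{equation}
where the $c_{ij}$ are smooth and $c_{ii}$ has no zero in $J$. Consequently $|Y^if|\leq C|x|^{k+p+i(p-1)}$ for $0\leq i\leq k+1$.

Let $x_j=h^{\pm j}(x)$ be the orbit that tends to $0$. Since $|x_j|^p\leq C|x_j-x_{j+1}|$, for $M\geq p$ we get
\begin{equation*}
 \sum_{j\geq0}|x_j|^M\leq C|x|^{M-p}\sum_{j\geq0}|x_j-x_{j+1}|=C|x|^{M-p+1}.
\end{equation*}
As $Y$ commutes with composition by $h$, \eqref{eq:series} gives $|Y^iv|\leq C|x|^{k+1+i(p-1)}$. Inverting the triangular system \eqref{eq:triangular}, we obtain $|v^{(i)}|\leq C|x|^{k+1-i}$ for $i\leq k+1$. This proves (1), and shows that the kernel in (2) consists of the constants.

Finally, every germ $f=O(x^p)$ is in the range. Indeed, $\delta_hv=f$ has a formal solution, so by Borel's lemma we may assume that $f$ vanishes to infinite order. The estimates above then hold for every $k$, and show that \eqref{eq:series} defines a smooth solution.
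\end{proof}

\subsection{Growth of iterates}

The next lemma is a circle analogue of the quadratic bound of Polterovich and Sodin \cite{PS} on the interval. Watanabe \cite{Wat} obtained subquadratic growth on the circle along a subsequence. We need a bound for all iterates, but any power will do.

\begin{Lem}\label{lem:growth}
Let $f$ be the lift of a smooth circle diffeomorphism with irrational rotation number. For each $l\geq0$ there is $C$ such that $\|(f^j)'\|_l\leq C(1+|j|)^C$ for all $j\in\Z$.
\end{Lem}

\begin{proof}
Let $p_k/q_k$ be the convergents of the rotation number. Put $g_k=f^{q_k}-p_k$ and $m_k=|g_k-\id|$, and let $I_k(x)$ be the interval with endpoints $g_k^{\pm1}(x)$. Denjoy's theory gives the following facts for $k\geq2$, with constants depending only on $f$; see \cite[Chapter~I]{MS} or \cite[Section~4]{AK}.
\begin{itemize}
\item[(a)] $g_k'\asymp1$.
\item[(b)] $\sum_{0\leq i<q_{k+1}}m_k(f^ix)\leq1$, and $(f^i)'(x)\asymp m_k(f^ix)/m_k(x)$ for $0\leq i\leq q_{k+1}$.
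\item[(c)] $g_k^b(x)\in I_{k-1}(x)$ for integers $0\leq b\leq q_{k+1}/q_k$.
\end{itemize}
By (a), both halves of $I_k(x)$ have length comparable to $m_k(x)$, and $m_k\asymp m_k(x)$ on $I_k(x)$.

Fix $k\geq3$ and write $m=m_k$, $M=m_{k-1}$. By (c), $0<m\leq CM$. By the chain rule, (a) and (b),
\begin{equation*}
 |m''|=|g_k''|\leq C\sum_{0\leq i<q_k}(f^i)'\leq C/M.
\end{equation*}
Take $t=c\sqrt{m(x)M(x)}$, with $c>0$ so small that $x\pm t\in I_{k-1}(x)$. Taylor's formula and the positivity of $m$ give
\begin{equation*}
 0<m(x)-t|m'(x)|+Ct^2/M(x).
\end{equation*}
Hence $|m'|\leq C\sqrt{m/M}$, that is, $|(m^{-1/2})'|\leq Cm^{-1}M^{-1/2}$.

Let $1\leq b\leq q_{k+1}/q_k$, and integrate the last inequality between $g_k^ix$ and $g_k^{i+1}x$ for $0\leq i<b$. On each of these intervals $m$ is comparable to the length, and $M\asymp M(x)$ by (c). Thus
\begin{equation*}
 m(x)^{-1/2}\leq m(g_k^bx)^{-1/2}+CbM(x)^{-1/2}\leq Cb\,m(g_k^bx)^{-1/2}.
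\end{equation*}
By (b), it follows that $(f^{bq_k})'\leq Cb^2$.

If $q_K\leq j<q_{K+1}$ with $K\geq3$, successive division gives $j=j_0+\sum_{k=3}^Kb_kq_k$, where $0\leq j_0<q_3$, $0\leq b_k\leq q_{k+1}/q_k$ and $b_K\leq j/q_K$. The product of the nonzero $b_k$ is at most $j$, so $(f^j)'\leq C^Kj^2$. Since $K\leq C\log j$, this bound is polynomial in $j$.

Polynomial bounds for the higher derivatives follow inductively by differentiating $(f^j)'=\exp\sum_{0\leq i<j}(\log f')\circ f^i$. For $j<0$, apply the result to $f^{-1}$.
\end{proof}

\subsection{Commuting circle diffeomorphisms}

Let $f_1,\dots,f_r$ be commuting lifts of orientation-preserving smooth circle diffeomorphisms. Let $a_j$ be their translation numbers, and assume that $1,a_1,\dots,a_r$ are linearly independent over $\mathbb Q$. Define
\begin{equation}\label{eq:partial}
 \partial:\cinfty(S^1)^r\longrightarrow\cinfty(S^1),\qquad\partial(\phi_1,\dots,\phi_r)=\sum_j\delta_{f_j}\phi_j.
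\end{equation}

\begin{Thm}\label{thm:circle}
For $r\geq1$, the following are equivalent:
\begin{enumerate}
\item There are $l,C$ such that $\|v'\|_0\leq C\max_j\|\delta_{f_j}v\|_l$ for all $v\in\cinfty(S^1)$.
\item $\partial$ has closed range.
\item $a_1,\dots,a_r$ satisfy \eqref{eq:SDC} for some $c,N>0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (3). By Theorem~\ref{thm:FK} we may suppose that $f_j(x)=x+a_j$. Then $\max_j|e^{2\pi i\xi a_j}-1|\geq c|\xi|^{-N}$ for nonzero integers $\xi$. Fourier series give (1), and show that the range of $\partial$ consists of the functions of mean zero.

Now assume that (3) fails. For every $N$ there are arbitrarily large integers $q$, and integers $p_j$, with $|qa_j-p_j|\leq q^{-N}$ for all $j$. We write $A\preceq B$ if $A\leq Cq^CB$ with $C$ independent of $q$ and $N$. From each of (1) and (2) we shall derive $1\preceq q^{-N/2}$, which is absurd for large $N$ and $q$.

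Put $g_j=f_j^q-p_j$ and $m_j=|g_j-\id|$. As $g_j$ has no fixed point, $m_j$ is a smooth positive periodic function. For $\nu\in Q=\{0,\dots,q-1\}^r$, let $f^\nu=f_1^{\nu_1}\circ\dots\circ f_r^{\nu_r}$. Lemma~\ref{lem:growth} gives, for each fixed $k$,
\begin{equation}\label{eq:poly}
 \|(f^{\pm\nu})'\|_k\preceq1,\qquad\|m_j\|_k\preceq1.
\end{equation}
Let $\mu$ be the unique $f_1$-invariant probability measure on $S^1$. By uniqueness it is invariant under every $f_j$, so $\int m_j\,\dd\mu=|qa_j-p_j|$. Hence there is a point $x_0$ with
\begin{equation}\label{eq:x0}
 \sum_jm_j(x_0)\leq rq^{-N}.
\end{equation}
Finally, set $S\phi=\sum_{\nu\in Q}\phi\circ f^\nu$, and let $S_j$ be the same sum restricted to $\nu_j=0$. On periodic functions, telescoping gives
\begin{equation}\label{eq:telescope}
 \delta_{f_j}S=S\delta_{f_j}=S_j\delta_{g_j}=\delta_{g_j}S_j.
\end{equation}

\emph{Suppose that \textup{(1)} holds.} Since $f_i$ commutes with $g_j$,
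\begin{equation*}
 m_j(f_ix)=|f_i(g_jx)-f_i(x)|=m_j(x)\int_0^1f_i'\big((1-t)x+tg_j(x)\big)\,\dd t.
\end{equation*}
The integral lies between $\min f_i'$ and $\max f_i'$, so \eqref{eq:poly} yields $\|\delta_{f_i}\log m_j\|_l\preceq1$. By (1), there is $R$ with $4\leq R\preceq1$ such that $\|(\log m_j)'\|_0\leq R$ for all $j$. On $J=[x_0-1/R,x_0+1/R]$ we thus have $m_j\leq erq^{-N}$, by \eqref{eq:x0}. Then \eqref{eq:LK} and \eqref{eq:poly} give
\begin{equation}\label{eq:wide}
 \|g_j-\id\|_{l,J}\preceq q^{-N/2}.
\end{equation}

By \eqref{eq:poly}, we can choose $\lambda\leq1/R$ with $1/\lambda\preceq1$ and $\lambda\sum_{\nu\in Q}\|(f^{-\nu})'\|_0<1$. Let $\phi\geq0$ be a smooth function on $S^1$, supported in the arc of length $\lambda$ centered at $x_0$, with $\phi(x_0)=1$ and $\|\phi\|_{l+1}\preceq1$. For large $N$, the map $g_j$ moves the endpoints of $J$ by less than $1/(2R)$, so $\delta_{g_j}\phi$ is supported in $J+\Z$. The identity
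\begin{equation}\label{eq:difference}
 \delta_g\phi(x)=(g(x)-x)\int_0^1\phi'\big((1-t)x+tg(x)\big)\,\dd t
\end{equation}
and \eqref{eq:wide} show that $\|\delta_{g_j}\phi\|_l\preceq q^{-N/2}$. By \eqref{eq:telescope}, the function $v=S\phi$ satisfies $\|\delta_{f_j}v\|_l\preceq q^{-N/2}$.

On the other hand, $v(x_0)\geq1$, and $v$ vanishes somewhere because its support has measure less than $1$. Thus $\|v'\|_0\geq1$, and (1) gives $1\preceq q^{-N/2}$.

\emph{Suppose that \textup{(2)} holds.} By \cite[Theorem~A]{AK}, the only $f_1$-invariant distributions are the multiples of $\mu$. By the Hahn--Banach theorem, the closed space $\ran\partial$ is therefore the kernel of $\mu$. The open mapping theorem provides $l,C$ such that every $F\in\cinfty(S^1)$ can be written as
\begin{equation*}
 F=\int F\,\dd\mu+\sum_j\delta_{f_j}\phi_j,\qquad\|\phi_j\|_2\leq C\|F\|_l.
\end{equation*}
Positivity of $m_j$ implies $|m_j'|^2\leq2m_j\|m_j''\|_0$. Using \eqref{eq:poly}, \eqref{eq:x0} and \eqref{eq:telescope}, we get
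\begin{equation*}
 |(SF)'(x_0)|\leq C\sum_j\|S_j\phi_j\|_2\big(m_j(x_0)+|m_j'(x_0)|\big)\preceq q^{-N/2}\|F\|_l.
\end{equation*}
The points $f^\nu(x_0)$, $\nu\in Q$, miss an open arc of length $q^{-r}$. Choose $F$ so that $1-F'$ is a bump function of integral $1$ supported in that arc, with $\|F\|_l\preceq1$. Then $(SF)'(x_0)=\sum_{\nu\in Q}(f^\nu)'(x_0)\geq1$, and again $1\preceq q^{-N/2}$.
\end{proof}

\section{Solvability in degree one}\label{sec:one}

This section contains the proof of Theorem~\ref{thm:one}.

\subsection{Sufficiency}

If $\zeta$ is Diophantine on $\Omega$, then \cite[Theorem~1.4]{ADLN} applies to its closed multiple, which defines the same complex.

Assume that $\FF$ has holonomy and that no compact leaf is flat. By Lemma~\ref{lem:compact}, there are finitely many compact leaves, so $p$ is finite. Let $z\in\Omega$. By Lemma~\ref{lem:minimal}, the closure of the leaf through $z$ contains a leaf $L$ of order at most $p$. Choose a holonomy map $h$ of $L$ realizing its order, and a transversal interval $J$ as in Lemma~\ref{lem:germ}.

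Given $u\in\cinfty(\Omega)$, let $v$ be its restriction to the transversal. Then $\delta_hv(x)$ is the integral of $\dd'u$ along a path in a leaf, and this path depends smoothly on $x$. Hence
\begin{equation*}
 \|v'\|_{k,J}\leq C\|\delta_hv\|_{k+p,J}\leq C\|\dd'u\|_{k+p}.
\end{equation*}
The leaf through $z$ meets the interior of $J$. So every point $w$ of a compact neighborhood $V$ of $z$ is joined to a point $\pi(w)\in J$ by a path in its leaf, depending smoothly on $w$. The integral of $\dd'u$ along this path is $v(\pi(w))-u(w)$. Therefore
\begin{equation*}
 \|\dd u\|_{k,V}\leq C\big(\|v'\|_{k,J}+\|\dd'u\|_{k+1}\big)\leq C\|\dd'u\|_{k+p}.
\end{equation*}
Finitely many such $V$ cover $\Omega$, which proves \eqref{eq:sharp}. If $\dd'u_\nu$ converges and all $u_\nu$ vanish at a fixed point, then \eqref{eq:sharp} shows that $u_\nu$ converges in $\cinfty(\Omega)$. Thus $\dd'_0$ has closed range.

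\subsection{Optimality of the estimate}

Let $L$ be a compact leaf of order at least $p$, and let $y$ be as in Lemma~\ref{lem:y}. Fix $\psi\in\cinfty_c(-1,1)$ with $\psi(s)=s$ for $|s|\leq1/2$. For small $t>0$, put $u_t=t^{k+1}\psi(y/t)$, extended by zero. By \eqref{eq:y}, $\|\dd'y\|_{i,\{|y|\leq t\}}\leq C_it^{p-i}$ for every $i$. Since $\dd'u_t=t^k\psi'(y/t)\,\dd'y$, Leibniz' rule gives
\begin{equation}\label{eq:test}
 \|\dd'u_t\|_l\leq Ct^{k+p-l}.
\end{equation}
For $l=k+p-1$ this tends to $0$ with $t$, while $\|\dd u_t\|_k$ stays bounded below. If there is no compact leaf, then $p=1$, and the same conclusion holds for $t^{k+1}\chi\,\psi(y_0/t)$, where $y_0$ is the transverse coordinate of a flow box and $\chi$ is a cutoff function in it.

\subsection{Necessity}

Assume that $\dd'_0$ has closed range. By the open mapping theorem there are $l,C$ such that
\begin{equation}\label{eq:open}
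 \inf\{\|u-u^0\|_1:\ \dd'u^0=0\}\leq C\|\dd'u\|_l,\qquad u\in\cinfty(\Omega).
\end{equation}

Suppose first that $\FF$ has holonomy and, for a contradiction, that it has a flat compact leaf. By Lemma~\ref{lem:compact}, some flat compact leaf $L$ has a holonomy germ $h\neq\id$. Take the functions $u_t$ above with $k=0$. Since \eqref{eq:test} now holds for every $p$, we have $\|\dd'u_t\|_l\to0$.

On the transversal through $z_0$ there is a point $x$ with $|x|<t/2$ and $h(x)\neq x$. Under iteration of $h$ or of $h^{-1}$, all points near $x$ converge to one and the same fixed point. Hence each $u^0\in\ker\dd'_0$ is constant near $x$ on the transversal, whereas $u_t$ has derivative $1$ there. The left side of \eqref{eq:open} for $u=u_t$ is thus bounded below, a contradiction.

Suppose now that $\FF$ has no holonomy. Then $\Omega$ is elementary, and we use the notation of Section~\ref{sec:elementary}. By Lemma~\ref{lem:dioph}, we must show that $\per_\Omega$ is not Liouville. We may assume $r\geq1$. By Denjoy's theorem all leaves are then dense, so \eqref{eq:open} gives $\|\dd u\|_0\leq C\|\dd'u\|_l$.

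On the universal covering $\widetilde\Omega$, choose $\chi\in\cinfty_c(\widetilde\Omega)$ with $\sum_\sigma\chi\circ\sigma=1$, the sum being over the deck transformations. For $v\in\cinfty(S^1)$, the function $\tilde u=\sum_\sigma(\chi\cdot(v\circ D))\circ\sigma$ is the lift of some $u\in\cinfty(\Omega)$, and
\begin{equation*}
 \tilde u-v\circ D=\sum_\sigma(\chi\circ\sigma)\cdot(\delta_{\gamma_\sigma}v)\circ D.
\end{equation*}
Take a compact set $Z\subset\widetilde\Omega$ that projects onto $\Omega$ and satisfies $D(Z)\supset[0,1]$. Only finitely many terms of the sum contribute near $Z$. Each $\delta_\gamma v$ is a finite sum of functions $\pm(\delta_{f_j}v)\circ\gamma'$ with $\gamma'\in\Gamma_\Omega$ and $j\geq1$. Since $v\circ D$ is constant on the lifted leaves, we conclude that
\begin{align*}
 \|v'\|_0&\leq C\|\dd u\|_0+C\|\tilde u-v\circ D\|_{1,Z}\\
 &\leq C\|\tilde u-v\circ D\|_{l+1,Z}\leq C\max_j\|\delta_{f_j}v\|_{l+1}.
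\end{align*}
By Theorem~\ref{thm:circle}, $\per_\Omega$ is not Liouville. This completes the proof of Theorem~\ref{thm:one}. \qed

\section{Solvability in top degree}\label{sec:top}

\subsection{Reduction to a transversal}

Let $T$ be a $1$-manifold immersed in $\Omega$ transversally to $\FF$. Let $\BB(T)\subset\cinfty_c(T)$ be the span of the functions $\delta_h\phi$, where $h$ is a holonomy map between open subsets of $T$ and $\phi$ has compact support in the image of $h$. Put $\HH(T)=\cinfty_c(T)/\BB(T)$. The leaves are oriented, so the following result of Haefliger \cite[Sections~1 and~3]{Hae} applies. We use only its algebraic content.

\begin{Thm}\label{thm:haefliger}
Up to canonical isomorphism, $\HH(T)$ depends only on the set of leaves that meet $T$. If $T$ meets every leaf, then integration along plaques induces an isomorphism $H^n_\VV(\Omega)\simeq\HH(T)$.
\end{Thm}

The inverse isomorphism is explicit. Consider a flow box with transverse coordinate $y_0$, and a compactly supported $n$-form $\beta$ of integral $1$ in the plaque variables. The class of a function $F$ supported in the transversal of the box corresponds to the class of $F(y_0)\beta$.

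\subsection{Flat compact leaves}

\begin{Prop}\label{prop:flat}
If $\FF$ has a flat compact leaf with nontrivial holonomy, then $\zeta$ is not globally solvable in degree $n$.
\end{Prop}

\begin{proof}
Suppose that $\dd'_{n-1}$ has closed range. Then there are $l\geq1$ and $C$ such that each $f$ in the range equals $\dd'\eta$ with $\|\eta\|_0\leq C\|f\|_l$. If $\omega$ is a smooth multiple of $\zeta$, Stokes' theorem gives
\begin{equation}\label{eq:pairing}
 \left|\int_\Omega f\wedge\omega\right|=\left|\int_\Omega\eta\wedge\dd\omega\right|\leq C\|f\|_l\|\dd\omega\|_0.
\end{equation}

Apply Lemma~\ref{lem:y} to the given leaf. For small $t>0$ let
\begin{equation*}
 \kappa=\max_{h\in H}\|h-\id\|_{0,[-t,t]},\qquad\varepsilon=\frac1{4l+12},\qquad\lambda=\kappa^{2\varepsilon}.
\end{equation*}
By hypothesis $\kappa>0$ and $\kappa=O(t^N)$ for every $N$. Hence $\kappa=o(\lambda)$ and $\lambda=o(t)$ as $t\to0$. Moreover, \eqref{eq:LK} with $M\geq l/\varepsilon$ gives
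\begin{equation}\label{eq:kappa}
 \max_{h\in H}\|h-\id\|_{l,[-t,t]}\leq C\kappa^{1-\varepsilon}.
\end{equation}
Choose $h\in H$ and an interval $J\subset[-t,t]$ of length $\lambda$ containing a point where $|h-\id|=\kappa$. By \eqref{eq:kappa}, $h-\id$ varies by $O(\kappa^{1+\varepsilon})$ on $J$. Thus $|h-\id|\geq\kappa/2$ on $J$.

Write $cJ$ for the interval concentric with $J$ of length $c\lambda$. Take $\phi$ supported in $\frac12J$, with $\phi'=1$ on $\frac14J$ and $\|\phi\|_{l+1}\leq C\lambda^{-l}$. Take $\psi\geq0$ supported in $\frac18J$, with $\int\psi=1$ and $\|\psi\|_1\leq C\lambda^{-2}$. The function $F=\delta_h\phi$ is supported in $J$ and equals $h-\id$ on $\frac18J$. Define
\begin{equation*}
 f=F(y_0)\beta,\qquad\omega=\psi(y)(Xy)\zeta=\psi(y)(\dd y-\dd'y),
\end{equation*}
where $\beta$ is fixed and supported so close to $z_0$ that $y=y_0$ near the support of $f$.

By Theorem~\ref{thm:haefliger}, $f$ is in the range of $\dd'_{n-1}$. By \eqref{eq:difference} and \eqref{eq:kappa}, $\|f\|_l\leq C\lambda^{-l}\kappa^{1-\varepsilon}$. Since $\dd\omega=-\dd(\psi(y)\,\dd'y)$, the estimates \eqref{eq:y} and \eqref{eq:kappa} give $\|\dd\omega\|_0\leq C\lambda^{-2}\kappa^{1-\varepsilon}$. Now \eqref{eq:pairing} yields
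\begin{equation*}
 \frac\kappa2\leq\left|\int_\R F\psi\right|=\left|\int_\Omega f\wedge\omega\right|\leq C\lambda^{-l-2}\kappa^{2-2\varepsilon}=C\kappa^{3/2},
\end{equation*}
which is false for small $t$.
\end{proof}

\subsection{Removing compact leaves of finite order}

For an elementary set $U$, let $\partial_U$ be the operator \eqref{eq:partial} defined by the chosen basis of $\Gamma_U$, with $\partial_U=0$ if $r=0$. By Lemma~\ref{lem:dioph} and Theorem~\ref{thm:circle},
\begin{equation}\label{eq:equiv}
 \partial_U\text{ has closed range}\iff\zeta\text{ is Diophantine on }U.
\end{equation}

\begin{Prop}\label{prop:reduction}
Let $\mathcal L$ be a finite, possibly empty, family of non-flat compact leaves. Suppose that all other leaves have trivial holonomy. Then $\zeta$ is globally solvable in degree $n$ if and only if it is Diophantine on each component $U$ of $\Omega\setminus\bigcup\mathcal L$.
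\end{Prop}

\begin{proof}
There are finitely many components $U$, and they are elementary. For each of them, a section of $D$ projects to a transversal $T_U\simeq\R$ that meets every leaf of $U$. The holonomy maps of $T_U$ are those given locally by elements of $\Gamma_U$. Periodization $\phi\mapsto\sum_{k\in\Z}\phi(\cdot+k)$ therefore identifies $\HH(T_U)$ with the cokernel of $\partial_U$. The inverse is multiplication by a fixed cutoff function whose integer translates sum to $1$.

For each $L\in\mathcal L$, take a short transversal $T_L$ whose origin lies in $L$ and which meets $\bigcup\mathcal L$ nowhere else. Let $T$ be the disjoint union of all $T_U$ and $T_L$, and let $T^*$ be $T$ with the origins of the $T_L$ removed. Set
\begin{equation*}
 E=\bigoplus_U\cinfty(S^1),\qquad R_0=\bigoplus_U\ran\partial_U,\qquad R=\ran\dd'_{n-1}.
\end{equation*}
Theorem~\ref{thm:haefliger} gives $\HH(T^*)\simeq E/R_0$ and $\HH(T)\simeq\Lambda^n_\VV(\Omega)/R$. By the explicit form of the inverse isomorphism, the natural map $\HH(T^*)\to\HH(T)$ is induced by a continuous linear map $\iota:E\to\Lambda^n_\VV(\Omega)$.

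\emph{We claim that $\HH(T^*)\to\HH(T)$ has finite-dimensional kernel and cokernel.} For $L\in\mathcal L$, choose generators $h_0,\dots,h_k$ of its holonomy group such that $h_0-\id$ vanishes to finite order. These germs commute, because on each side of $L$ they are conjugate to elements of an abelian group $\Gamma_U$. Write $\delta_j=\delta_{h_j}$. By Lemma~\ref{lem:germ}(2), the functions whose germ at each origin lies in the range of the corresponding $\delta_0$ have finite codimension in $\cinfty_c(T)$. They belong to $\cinfty_c(T^*)+\BB(T)$, so the cokernel is finite-dimensional.

To a tuple $\phi=(\phi_0,\dots,\phi_k)$ of germs at the origin of $T_L$, associate
\begin{equation*}
 b_L(\phi)=\sum_j\delta_j\phi_j\in\BB(T)/\BB(T^*),
\end{equation*}
computed with representatives of small support. This depends only on the germs. The classes $b_L(\phi)$ span $\BB(T)/\BB(T^*)$. Indeed, modulo $\BB(T^*)$ any generator $\delta_h\psi$ can be localized arbitrarily close to the origins. There $h$ is a word in the $h_j^{\pm1}$, and $\delta_h\psi$ telescopes into the required form.

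The kernel in question is $(\BB(T)\cap\cinfty_c(T^*))/\BB(T^*)$. It is thus spanned by the $b_L(\phi)$ for which $\sum_j\delta_j\phi_j=0$ as a germ. Among these tuples, finitely many linear conditions ensure that $\phi_j=\delta_0\psi_j$ for all $j\geq1$, by Lemma~\ref{lem:germ}(2). Then $\phi_0+\sum_{j\geq1}\delta_j\psi_j$ lies in $\ker\delta_0$, so it is constant. It vanishes under the further condition $\phi_0(0)=0$. In that case
\begin{equation*}
 b_L(\phi)=\sum_{j\geq1}(\delta_j\delta_0-\delta_0\delta_j)\psi_j=0.
\end{equation*}
This proves the claim.

Let $W$ be a complement of $\iota(E)+R$ in $\Lambda^n_\VV(\Omega)$; it is finite-dimensional. The map
\begin{equation*}
 E\times W\times\Lambda^{n-1}_\VV(\Omega)\longrightarrow\Lambda^n_\VV(\Omega),\qquad(e,w,\eta)\longmapsto\iota e+w+\dd'\eta,
\end{equation*}
is a continuous surjection of Fr\'echet spaces, hence open. The preimage of $R$ is $\iota^{-1}(R)\times\{0\}\times\Lambda^{n-1}_\VV(\Omega)$. So $R$ is closed if and only if $\iota^{-1}(R)$ is closed.

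By the claim, $R_0$ has finite codimension in $\iota^{-1}(R)$. If $R_0$ is closed, then so is $\iota^{-1}(R)$. The converse also holds, because a continuous operator between Fr\'echet spaces with finite-dimensional cokernel has closed range. The proposition now follows from \eqref{eq:equiv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}

Suppose that $\FF$ has no holonomy. By Proposition~\ref{prop:reduction} with $\mathcal L=\emptyset$, solvability in degree $n$ is equivalent to $\zeta$ being Diophantine on $\Omega$. This implies solvability in degree $1$ by Theorem~\ref{thm:one}. It is also equivalent to condition (2), since any compact leaf is now flat.

Suppose that $\FF$ has holonomy, so that $\zeta$ is not Diophantine on $\Omega$. If $\zeta$ is globally solvable in degree $n$, then no compact leaf is flat, by Lemma~\ref{lem:compact} and Proposition~\ref{prop:flat}. Theorem~\ref{thm:one} then gives solvability in degree $1$. Finally, let $\FF$ be almost without holonomy. Each of (1) and (2) implies that no compact leaf is flat, hence that the compact leaves form a finite family $\mathcal L$. Proposition~\ref{prop:reduction}, applied to this family, shows that (1) and (2) are equivalent. \qed

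\begin{thebibliography}{99}

\bibitem{ADLN} G.~Ara\'ujo, P.~L. Dattori da Silva, B.~de Lessa Victor and V.~Novelli, \emph{Global properties of the differential complex associated to closed, nonsingular $1$-forms on compact manifolds}, arXiv:2606.26310 (2026).

\bibitem{AK} A.~Avila and A.~Kocsard, \emph{Cohomological equations and invariant distributions for minimal circle diffeomorphisms}, Duke Math. J. 158 (2011).

\bibitem{BT} G.~Belitskii and V.~Tkachenko, \emph{One-dimensional Functional Equations}, Birkh\"auser, 2003.

\bibitem{BCP} A.~P. Bergamasco, P.~D. Cordaro and G.~Petronilho, \emph{Global solvability for certain classes of underdetermined systems of vector fields}, Math. Z. 223 (1996).

\bibitem{CC} A.~Candel and L.~Conlon, \emph{Foliations I}, Grad. Stud. Math. 23, Amer. Math. Soc., 2000.

\bibitem{DM} P.~L. Dattori da Silva and A.~Meziani, \emph{Cohomology relative to a system of closed forms on the torus}, Math. Nachr. 289 (2016).

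\bibitem{DKN} B.~Deroin, V.~Kleptsyn and A.~Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. 199 (2007).

\bibitem{FK} B.~Fayad and K.~Khanin, \emph{Smooth linearization of commuting circle diffeomorphisms}, Ann. of Math. 170 (2009).

\bibitem{Hae} A.~Haefliger, \emph{Some remarks on foliations with minimal leaves}, J. Differential Geom. 15 (1980).

\bibitem{Ima} H.~Imanishi, \emph{Structure of codimension one foliations which are almost without holonomy}, J. Math. Kyoto Univ. 16 (1976).

\bibitem{MS} W.~de Melo and S.~van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{Mez} A.~Meziani, \emph{Hypoellipticity of nonsingular closed $1$-forms on compact manifolds}, Comm. Partial Differential Equations 27 (2002).

\bibitem{Nov} S.~P. Novikov, \emph{Topology of foliations}, Trans. Moscow Math. Soc. 14 (1965).

\bibitem{Pet} B.~Petkovi\'c, \emph{Classification of some cohomologically $C^0$-stable continuous group actions on metric spaces}, arXiv:2607.11171 (2026).

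\bibitem{PS} L.~Polterovich and M.~Sodin, \emph{A growth gap for diffeomorphisms of the interval}, J. Anal. Math. 92 (2004).

\bibitem{Sack} R.~Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. 87 (1965).

\bibitem{Ste} S.~Sternberg, \emph{Local $C^n$ transformations of the real line}, Duke Math. J. 24 (1957).

\bibitem{Tak} F.~Takens, \emph{Normal forms for certain singularities of vectorfields}, Ann. Inst. Fourier 23 (1973).

\bibitem{Wat} N.~Watanabe, \emph{Growth sequences for circle diffeomorphisms}, Geom. Funct. Anal. 17 (2007).

\bibitem{Yoc} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).

\end{thebibliography}

\end{document}
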